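\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable solutions to a gauged $O(3)$ sigma model]{The exact number of stable solutions to a gauged $O(3)$ sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the stable solutions of the Chern--Simons gauged $O(3)$ sigma equation on a flat torus for small coupling, with no restriction on the vortices. There are one or two, according as the vacuum parameter $\tau$ lies below or above a threshold determined by the multiplicities. The second solution is nontopological and appears at a single turning point, which we locate. If the numbers of vortices and antivortices are equal, it never appears. This answers a question of Bartolucci, Lee, Lin and Onodera.
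\end{abstract}

\maketitle

\section{Introduction}

In \cite{BLLO}, Bartolucci, Lee, Lin and Onodera studied the self-dual equation of the gauged $O(3)$ sigma model with Chern--Simons term,
\begin{equation}\label{main}
\Delta u+\frac1{\e^2}f_\tau(u)=4\pi\sum_{j=1}^{d_1}m_{j,1}\delta_{p_{j,1}}-4\pi\sum_{j=1}^{d_2}m_{j,2}\delta_{p_{j,2}}\quad\text{on }\Omega,
\end{equation}
where $f_\tau(u)=e^u(1-e^u)/(\tau+e^u)^3$. Here $\Omega$ is a flat 2-torus, $\e,\tau>0$, the points $p_{j,i}$ are distinct, and the $m_{j,i}$ are positive real numbers. Put $Z_i=\{p_{j,i}\}_j$, $Z=Z_1\cup Z_2$ and $N_i=\sum_jm_{j,i}$. A solution is \emph{stable} if
\[
Q_u(\phi)\equiv\int_\Omega|\nabla\phi|^2-\e^{-2}f_\tau'(u)\phi^2\,dx\ge0\quad\text{for all }\phi\in W^{1,2}(\Omega),
\]
and \emph{strictly stable} if equality forces $\phi=0$. Extending Tarantello's work \cite{T} on the Chern--Simons--Higgs equation, they proved the following.

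\medskip
\noindent\textbf{Theorem A} (\cite{BLLO})\textbf{.} \emph{Assume}
\begin{itemize}
\item[(H1)] \emph{$N_1\ne N_2$;}
\item[(H2)] \emph{$\tau=1$, or $m_{j,i}\le1$ for all $j$, where $N_i$ is the larger of $N_1,N_2$.}
\end{itemize}
\emph{Then for small $\e$ equation \eqref{main} has exactly one stable solution, and it tends to $0$ almost everywhere as $\e\to0$.}
\medskip

They asked whether (H1) and (H2) are necessary. We show that (H1) can be dropped, replace (H2) by the sharp condition, and count the stable solutions when that condition fails.

The substitution $(u,\tau,\e^2)\mapsto(-u,\tau^{-1},\tau^3\e^2)$ preserves stability and exchanges $Z_1$ with $Z_2$. So it is enough to treat $N_1\le N_2$. We abbreviate $p_j=p_{j,2}$, $m_j=m_{j,2}$ and $M=\max_jm_j$. If $N_1<N_2$, define $a\in[0,M)$ by
\begin{equation}\label{defa}
\sum_{j=1}^{d_2}\min\{m_j,a\}=N_1 .
\end{equation}
For $m>1$ and $\tau>\frac{m+1}{m-1}$, let $\alpha(m,\tau)$ be the least $A>0$ for which
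\begin{equation}\label{entire}
\Delta w+f_\tau(w)=-4\pi m\delta_0\quad\text{in }\R^2
\end{equation}
has a radial solution with $w=-2A\ln|x|+O(1)$ at infinity. By Lemma \ref{alpha}, $\alpha(m,\cdot)$ is a decreasing diffeomorphism of $(\frac{m+1}{m-1},\infty)$ onto $(1,m)$. We define the threshold $\tau_*$ by
\[
\alpha(M,\tau_*)=a\quad\text{if }N_1<N_2\text{ and }a>1,\qquad \tau_*=\infty\quad\text{otherwise}.
\]
It depends neither on $\Omega$ nor on the positions of the vortices.

We call a stable solution \emph{topological} if its mean value lies in $(-1,1)$, and \emph{nontopological} otherwise. As $\e\to0$ this agrees with the usual terminology, by Proposition \ref{alt}.

\begin{theorem}\label{count}
Let $N_1\le N_2$ and $\tau>0$. For all sufficiently small $\e$, equation \eqref{main} has exactly one topological stable solution. It is strictly stable and tends to $0$ on $\Omega\setminus Z$. Moreover:

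(i) if $\tau<\tau_*$, there is no other stable solution;

(ii) if $\tau>\tau_*$, there is exactly one other stable solution $u_\e$; it is strictly stable, and $u_\e/\ln\e\to2a$ locally uniformly on $\Omega\setminus Z$;

(iii) if $\tau=\tau_*$, there is at most one other stable solution.
\end{theorem}

\begin{remark}
Uniqueness holds for every $\tau$ if and only if $N_1=N_2$ or $N_1\le\sum_j\min\{m_j,1\}$. For integer multiplicities it therefore fails for some $\tau$ exactly when $d_2<N_1<N_2$. The smallest example is $N_1=2$, $d_2=1$, $m_1=3$. When $\tau_*$ is finite, Lemma \ref{alpha} gives
\[
\tau_*>\max\Big\{\frac{a+1}{a-1},\ \frac Ma\Big\}.
\]
In particular, Theorem A is contained in (i).
\end{remark}

The next theorem describes the transition, uniformly in $\tau$. It involves a constant $\cD\in(-\infty,+\infty]$, defined in \eqref{defD} by means of the Green function and the radial solutions of \eqref{entire}.

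\begin{theorem}\label{fold}
Let $\tau_*<\bar\tau<\infty$. For all sufficiently small $\e$ there is $\tau_\e$ such that, for $\tau\in[1/\bar\tau,\bar\tau]$, the number of stable solutions of \eqref{main} is exactly one if $\tau<\tau_\e$ and exactly two if $\tau\ge\tau_\e$. The nontopological one is strictly stable if and only if $\tau>\tau_\e$. As $\e\to0$,
\[
\tau_\e\to\tau_*,\qquad |\ln\e|\,(\tau_\e-\tau_*)\to-\frac{\cD}{2|\partial_\tau\alpha(M,\tau_*)|}.
\]
\end{theorem}

\begin{remark}
At $\tau=\tau_*$ and for small $\e$, there are thus two stable solutions if $\cD>0$ and one if $\cD<0$. Both signs occur for the same multiplicities (Remark \ref{signs}), so no criterion in terms of $\tau$ and the multiplicities alone can sharpen (iii). We do not determine the sign of $\tau_\e-\tau_*$ when $\cD=0$, which happens for instance if $d_2=1$.
\end{remark}

Radial solutions of \eqref{entire} and their fluxes were studied by Choe, Han, Lin and Lin \cite{CHLL} and by Chern, Chen and Shen \cite{CCS}. The existence of stable nontopological entire solutions is already pointed out in \cite{BLLO}. Bubbling solutions of \eqref{main} were studied by Choe, Han, Lee and Lin \cite{CHLeL}. We have not had access to the full texts of \cite{CHLL,CCS,CHLeL} and use none of their results. Parts of Section \ref{s:pre} and the existence statement in Section \ref{s:ex} may overlap with them. For recent existence results in the related Maxwell--Chern--Simons model, see \cite{GL}.

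The blow-up scheme and the assertions about the topological solution come from \cite{BLLO,T}. We reprove the latter because we need them uniformly in $\tau$. The contribution of this paper is the sharp condition, the uniqueness of the nontopological stable solution up to the turning point, and the case $N_1=N_2$.

Two points need care. First, $f_\tau$ is neither convex nor concave. A substitute for convexity appears when the value of a radial solution is used as the independent variable, see \eqref{convex}. Second, if $N_1=N_2$ and $\tau=\frac{M+1}{M-1}$, the leading term of the flux vanishes, and both the flux and $Q_u$ must be expanded to second order.

We write $f=f_\tau$, $L=|\ln\e|$, and denote small positive exponents by $\sigma$. Let $G$ be the Green function of $-\Delta$ on $\Omega$ with mean zero, let $\gamma(x,y)=G(x,y)+\frac1{2\pi}\ln|x-y|$, and let $G*g=\int_\Omega G(\cdot,y)g(y)dy$. Put
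\[
u_0^+=-4\pi\sum_jm_{j,1}G(\cdot,p_{j,1}),\qquad u_0=u_0^++4\pi\sum_jm_jG(\cdot,p_j).
\]

Section \ref{s:pre} classifies the stable entire solutions, and Section \ref{s:as} describes stable solutions of \eqref{main} as $\e\to0$. Section \ref{s:eq} treats $N_1=N_2$. Section \ref{s:un} proves uniqueness within each type. Section \ref{s:ex} proves existence and completes the proofs of both theorems.

\section{Preliminaries}\label{s:pre}

The function $f(y)$ and its derivatives in $y$ and $\tau$ are $O(e^{-|y|})$, and $yf(y)<0$ for $y\neq0$. A direct computation gives
\begin{equation}\label{H}
f=H'-\theta H,\qquad H(y)=\frac{\tau+1}{2\tau}\frac{e^y}{(\tau+e^y)^2},\qquad\theta=\frac{\tau-1}{\tau+1}.
\end{equation}
For $m>0$ we call $(m,\tau)$ \emph{supercritical} if $1/m<\theta$, that is, if $m>1$ and $\tau>\frac{m+1}{m-1}$. For $m>1$, \eqref{H} yields
\begin{equation}\label{Im}
I_m\equiv\int_{\R^2}f(-2m\ln|\xi|)\,d\xi=\frac\pi m\Big(\frac1m-\theta\Big)\int_\R e^{-y/m}H(y)\,dy .
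\end{equation}

Let $m>0$ and $t=\ln|x|$. The radial solutions of \eqref{entire} are the solutions $U(t;s)$, $s\in\R$, of
\[
\ddot U+e^{2t}f(U)=0,\qquad U=s-2mt+o(1)\quad\text{as }t\to-\infty .
\]
They depend smoothly on $(s,m,\tau)$. Put $P=-\dot U$ and $\varphi=\partial_sU$. The function $\varphi$ is the radial solution of the linearized equation which equals $1$ at the origin. By Sturm's theorem, $U$ is stable (for compactly supported test functions) if and only if $\varphi>0$.

Let $\cN$ be the set of $s$ for which $U$ has a zero. For $s\in\cN$, $P$ decreases before the zero and increases after it, so $P>0$ and $\cN$ is open. Also $P>2$ eventually, since otherwise $\dot P=e^{2t}f(U)$ would be eventually bounded below by a positive constant. Hence
\[
U=-2A(s)t+b(s)+O(e^{-\sigma t})\quad\text{as }t\to\infty,\qquad A(s)>1 .
\]
The remainder equals $-\int_t^\infty(t'-t)e^{2t'}f(U)dt'$. So $A$ and $b$ are smooth, and the expansion can be differentiated in $t$ and in the parameters. We set $\Sigma=\{s\in\cN:\varphi>0\}$.

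We also use the rescaled solution $V_\lambda(\xi)=U(\ln(\sqrt\lambda|\xi|);m\ln\lambda)$. It solves $\Delta V_\lambda+\lambda f(V_\lambda)=-4\pi m\delta_0$, and $V_\lambda-V_0$ vanishes at the origin, where $V_0=-2m\ln|\xi|$.

\begin{lemma}\label{radial}
The set $\Sigma$ is nonempty if and only if $(m,\tau)$ is supercritical. In that case $\Sigma=(-\infty,s_0]$ with $s_0$ smooth in $(m,\tau)$, and:

(i) $A_s<0$ and $\varphi$ is unbounded for $s<s_0$; moreover $A\to m$ and $b\to-\infty$ as $s\to-\infty$;

(ii) at $s_0$ we have $A_s=0$, $A_m>0$, $A_\tau<0$, $\varphi$ is bounded, and
\begin{equation}\label{two}
\int_{\R^2}f''(U)\varphi^3dx>0,\qquad\int_{\R^2}\partial_\tau f(U)\,\varphi\,dx<0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For $s\in\cN$ we use $y=U$ as the variable, and primes denote $d/dy$. Let $T(y)$ be the inverse of $U$ and $E=e^{2T}$. Then $T'=-1/P$ and $(P^2)'=-2Ef$. With $2k=P|_{y=0}=\min P$, this gives
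\begin{equation}\label{flux}
2(m^2-k^2)=\int_0^\infty E|f|\,dy,\qquad2(A^2-k^2)=\int_{-\infty}^0Ef\,dy .
\end{equation}
Differentiating in $s$ at fixed $y$, put $\psi=T_s=\varphi/P$ and $\chi=-PP_s$. Then
\begin{equation}\label{lin}
\psi'=-\chi/P^3,\quad\chi'=2Ef\psi,\quad\chi(+\infty)=0,\quad\chi(-\infty)=-4AA_s .
\end{equation}

Let $s\in\Sigma$. Then $A_s\le0$, because $\dot\varphi\to-2A_s$. Since $\chi$ increases for $y<0$ and decreases for $y>0$, it is positive, and so $\psi$ is strictly decreasing. Therefore
\[
\psi(0)\int_\R Ef<\int_\R Ef\psi=2AA_s\le0 .
\]
By \eqref{flux}, $A<m$, and hence $P<2m$. Now \eqref{H} gives
\[
0>\int_\R Ef=\int_\R EH\Big(\frac2P-\theta\Big)>\Big(\frac1m-\theta\Big)\int_\R EH .
\]
Thus $(m,\tau)$ is supercritical.

\emph{Step 2.} Suppose that $A_s\le0$ and $\int_{t_0}^\infty(t-t_0)e^{2t}|f'(U)|dt<\frac12$. Then $\varphi$ cannot have its first zero at a point $t_1\ge t_0$. Indeed, the linearized equation would give $|\dot\varphi(\infty)-\dot\varphi(t_1)|<|\dot\varphi(t_1)|$, and so $\dot\varphi(\infty)<0$. Consequently, near a point of $\Sigma$, membership in $\Sigma$ is equivalent to $A_s\le0$. This remains true when $m$ and $\tau$ vary. Also, $\Sigma$ is closed in $\cN$.

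For $m>1$, the integral equation for $V_\lambda-V_0$ is a contraction in the norm $\sup|\cdot|/\ln(2+|\xi|)$ when $\lambda=e^{s/m}$ is small, and the solution is smooth up to $\lambda=0$. Thus such $s$ lie in $\cN$, and
\[
P=2m+O(\lambda),\quad A_s=\frac{\lambda I_m}{4\pi m}+O(\lambda^2),\quad b=A\ln\lambda+O(\lambda).
\]
Moreover $\varphi=1+O(\lambda)$ for $|\xi|\le1$. In the supercritical case $I_m<0$, and the preceding criterion, with $t_0$ corresponding to $|\xi|=1$, shows that $\Sigma$ contains all very negative $s$.

\emph{Step 3.} Let $s\in\Sigma$ and $A_s=0$. Differentiation of \eqref{lin} gives
\[
\psi_s'=-\chi_sP^{-3}-3\chi^2P^{-5},\qquad\chi_s'=2Ef(\psi_s+2\psi^2).
\]
Hence
\begin{equation}\label{convex}
\big(\psi\chi_s-\chi\psi_s-2\psi^2\chi\big)'=\frac{4\psi\chi^2}{P^3}+\frac{3\chi^3}{P^5}>0 .
\end{equation}
The bracket tends to $0$ as $y\to+\infty$. As $y\to-\infty$, $\chi$ decays exponentially and the bracket tends to $-2\varphi_\infty A_{ss}$, where $\varphi_\infty=2A\psi(-\infty)>0$ is the limit of $\varphi$ as $t\to\infty$. Therefore $A_{ss}>0$.

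\emph{Step 4.} Let $s_1\in\Sigma$. By Steps 2 and 3 there is a maximal interval $(s_2,s_1)\subset\Sigma$ on which $A_s<0$. Suppose that $s_2$ is finite. Then $U(\cdot;s_2)<U(\cdot;s_1)$, so $s_2\in\cN$ and hence $s_2\in\Sigma$. Step 3 excludes $A_s(s_2)=0$, so the interval is not maximal. Thus $s_2=-\infty$.

We always have $s\le2mT(0)$. So if $T(0)$ is bounded above on a subset of $\cN$, that subset is bounded above and its finite limit points lie in $\cN$. On $\Sigma$ such a bound follows from $2m^2\ge E(0)\int_{-\infty}^0f$. Hence $\Sigma=(-\infty,s_0]$, and $A_s(s_0)=0$ by Step 2. The implicit function theorem and Step 2 show that $s_0$ is smooth.

At $s_0$, the Wronskians of $\varphi$ with $U_{ss}$, $U_\tau$ and $U_m$ give
\[
4\pi\varphi_\infty A_{ss}=\int_{\R^2}f''(U)\varphi^3,\quad4\pi\varphi_\infty A_\tau=\int_{\R^2}\partial_\tau f(U)\varphi,\quad\varphi_\infty A_m=1 .
\]
Finally, $\int_{\R^2}f(U)\varphi=0$ by \eqref{lin}, and so
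\[
\int_{\R^2}\partial_\tau f(U)\varphi=-3\int_{\R^2}f(U)\varphi\Big(\frac1{\tau+e^U}-\frac1{\tau+1}\Big)<0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{alpha}
For supercritical $(m,\tau)$ we have $\alpha(m,\tau)=\min_{\cN}A=A(s_0)$. The function $\alpha$ is smooth, $\partial_m\alpha>0$, $\partial_\tau\alpha<0$, and
\[
\max\Big\{\frac{\tau+1}{\tau-1},\frac m\tau\Big\}<\alpha(m,\tau)<m .
\]
Moreover, $\alpha\to m$ as $\tau\downarrow\frac{m+1}{m-1}$ and $\alpha\to1$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $s_1\in\cN$ and $A(s_1)<A(s_0)$, so that $s_1>s_0$. We use the indices $0$ and $1$ for the two solutions. By Step 2 above, $U(\cdot;s)<U_1$ for very negative $s$. For every $s\le s_0$ this inequality holds near $t=\pm\infty$, locally uniformly in $s$, and distinct solutions cannot be tangent. Increasing $s$ to $s_0$, we obtain $U_0<U_1$.

Hence $\eta=E_1/E_0-1>0$. The function $D=(P_0^2-P_1^2)/2$ satisfies $D'=\eta E_0f$, $D(+\infty)=0$ and $D(-\infty)>0$, so it is positive. It follows that
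\[
\eta'=-\frac{4(1+\eta)D}{P_0P_1(P_0+P_1)}<-\frac{2D}{P_0^3}.
\]
With $\psi,\chi$ taken at $s_0$, we get
\[
\Big(\psi D-\frac{\chi\eta}2\Big)'=-\chi\Big(\frac D{P_0^3}+\frac{\eta'}2\Big)>0 .
\]
But the bracket on the left tends to $0$ at $+\infty$, and to a positive limit at $-\infty$, where $\chi\eta=O(E_1e^y)\to0$. This contradiction proves $\alpha=A(s_0)$. Smoothness and monotonicity now follow from Lemma \ref{radial}.

Let $(m,\tau)$ approach a point with $1/m=\theta$. By Step 4 above, $s_0$ stays bounded above, and a finite limit point would belong to $\Sigma$ for the limiting parameters. This is impossible, so $s_0\to-\infty$ and $\alpha-m\to0$. Together with $\partial_m\alpha>0$, this gives $\alpha>1/\theta$. Since $E$ is decreasing and $\int_{-\infty}^0f=\tau^{-2}\int_0^\infty|f|$, \eqref{flux} gives $A^2-k^2>\tau^{-2}(m^2-k^2)$. Hence $\alpha>m/\tau$.

Finally, fix $k\in(1,m)$. If $P\ge2k$, then $E(y)\ge E(0)e^{-y/k}$ for $y>0$, and the reverse inequality holds for $y<0$. If $\min P>2k$ held on the whole component of $\cN$ containing $\Sigma$, then \eqref{flux} would bound $T(0)$ there, and this open interval would contain its right endpoint. So some $s\in\cN$ has $\min P=2k$. For this $s$, \eqref{flux} gives
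\[
\alpha^2\le A^2\le k^2+m^2\,\frac{\int_{-\infty}^0e^{-y/k}f\,dy}{\int_0^\infty e^{-y/k}|f|\,dy}=k^2+O(\tau^{-2+1/k})
\]
as $\tau\to\infty$. Since $k>1$ is arbitrary, $\alpha\to1$.
\end{proof}

The next lemma is a form of the Liouville theorem of \cite{BCN}.

\begin{lemma}\label{liou}
Let $\cV\in L^\infty(\R^2)$, and assume that $Q(\phi)=\int|\nabla\phi|^2-\cV\phi^2\ge0$ for compactly supported $\phi$. If $z\in W^{1,2}_{\rm loc}\cap L^\infty$ satisfies $\Delta z+\cV z\ge0$ and $z_+\not\equiv0$, then $z>0$ and $\Delta z+\cV z=0$.
\end{lemma}

\begin{proof}
For logarithmic cutoffs $\eta_R$ we have $0\le Q(\eta_Rz_+)\le\int z_+^2|\nabla\eta_R|^2\to0$. By the Cauchy--Schwarz inequality for $Q$, $z_+$ solves the equation. The strong maximum principle gives $z_+>0$.
\end{proof}

\begin{lemma}\label{class}
Let $m\in\R$, and let $w$ be a stable solution of \eqref{entire} with $f(w)\in L^1(\R^2)$ and $\nabla(w+2m\ln|x|)$ bounded. Then one of the following holds.

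(a) $w\to0$ at infinity. Then $w$ is determined by $(m,\tau)$, it vanishes if $m=0$, and the linearized equation has no nonzero bounded solution.

(b) $w\to-\infty$. Then $m>0$ and $w=U(\cdot;s)$ with $s\in\Sigma$. Every solution of the linearized equation of size $O(\ln(2+|x|))$ is a multiple of $\varphi$.

(c) $w\to+\infty$ and $m<0$.
\end{lemma}

\begin{proof}
The function $f(w)$ is integrable and uniformly continuous near infinity, so it tends to $0$. Hence $w$ tends to $0$, $-\infty$ or $+\infty$. The last case reduces to the second by symmetry.

In the first case $w$ and $\nabla w$ decay exponentially, because $f'(0)<0$. In the second case, Liouville's theorem gives
\[
w=-2m\ln|x|-\frac1{2\pi}\int_{\R^2}\ln\frac{|x-y|}{1+|y|}f(w)\,dy+\text{const}.
\]
So $w=-(2A+o(1))\ln|x|$, where $2A$ is the limit of $-r\bar w'(r)$ and $\bar w$ is the circular mean. This limit is increasing, and $e^{\bar w}$ is integrable at infinity by Jensen's inequality. Therefore $A>1$ and $f(w)=O(|x|^{-2-\sigma})$. It follows that $x\cdot\nabla w\to-2A$.

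In both cases $|x||\nabla w|$ is bounded. The angular derivative of $w$ is a bounded solution of the linearized equation with mean zero on circles, so it vanishes by Lemma \ref{liou}. The bounded function $P=-x\cdot\nabla w$ satisfies
\begin{equation}\label{Peq}
\Delta P+f'(w)P=2f(w)\quad\text{in }\R^2 .
\end{equation}

Let $w\to-\infty$. If $m\le0$, then $w\le0$ by the maximum principle, and \eqref{Peq} contradicts Lemma \ref{liou}. So $m>0$ and $s\in\Sigma$. Now let $z$ be a solution of the linearized equation with logarithmic growth. Its Fourier coefficient $z_n(t)$, $n\ge1$, solves $\ddot z_n+e^{2t}f'(U)z_n=n^2z_n$, and hence decays exponentially at both ends. Stability, tested with $z_n$, forces $z_n=0$. Thus $z$ is radial and is a multiple of $\varphi$.

Let $w\to0$. The case $m=0$ follows from the maximum principle, and by symmetry we may assume $m>0$. Then $w>0$, and $P$ decreases to $0$. Suppose that there are two such solutions, with parameters $s_1<s_2$. Then $T_2>T_1$ for large $y$. As long as this persists, $P_1^2-P_2^2=2\int_y^\infty(E_2-E_1)|f|>0$, so $T_2-T_1$ grows as $y$ decreases. Hence $P_1^2-P_2^2$ grows as $y\downarrow0$, although $P_1,P_2\to0$. This proves uniqueness. A bounded solution $z$ of the linearized equation decays exponentially and has one sign, by Lemma \ref{liou}. By \eqref{Peq}, $\int f(w)z=0$, so $z=0$.
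\end{proof}

\section{The asymptotic behavior of stable solutions}\label{s:as}

From now on, a \emph{sequence} means a sequence of stable solutions $u$ of \eqref{main} with $\e\to0$ and $\tau\to\tau_0\in(0,\infty)$. We pass to subsequences without comment. In this section $N_1$ and $N_2$ are arbitrary.

Let $c$ be the mean value of $u$ and let $h=\e^{-2}f(u)$. Then
\begin{equation}\label{green}
u=u_0+c+G*h,\quad\int_\Omega h=4\pi(N_1-N_2),\quad\int_\Omega|h|\le4\pi(N_1+N_2).
\end{equation}
For the last inequality, multiply \eqref{main} by $\tanh(nu)$, integrate, and let $n\to\infty$; compare \cite[Lemma 3.1]{BLLO}. Since $|h|\le C\e^{-2}$, we also have
\begin{equation}\label{grad0}
|\nabla(u-u_0)|\le C/\e,\qquad\|u-c\|_{L^2(\Omega)}\le C .
\end{equation}

\begin{prop}\label{alt}
Along a subsequence, $u$ tends to $0$, to $-\infty$ or to $+\infty$, uniformly on $\{\operatorname{dist}(x,Z)\ge R\e\}$ as $\e\to0$ and then $R\to\infty$. The mean value $c$ has the same limit.

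If the limit is $0$, then for each $p\in Z$ the functions $u(p+\e x)$ converge to the solution in Lemma \ref{class}(a). If the limit is $-\infty$, they converge either to $-\infty$ or, for $p\in Z_2$ only, to a solution as in Lemma \ref{class}(b).
\end{prop}

\begin{proof}
Suppose that $\operatorname{dist}(x_\e,Z)/\e\to\infty$ and that $u(x_\e)$ is bounded. By \eqref{green} and \eqref{grad0}, $u(x_\e+\e x)$ converges to a solution satisfying the hypotheses of Lemma \ref{class} with $m=0$. Hence $u(x_\e)\to0$.

So for each $K>1$ there is $R$ such that, for small $\e$, $|u|$ omits $[1/K,K]$ on the connected set $\{\operatorname{dist}(x,Z)\ge R\e\}$. This proves the first assertion. The second follows from the $L^2$ bound in \eqref{grad0}. At $p\in Z$, the regular part of $u(p+\e x)$ has bounded gradient. So it converges locally uniformly, either to $\pm\infty$ or to a finite limit, and in the latter case Lemma \ref{class} applies.
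\end{proof}

For the rest of this section we assume that $c\to-\infty$. Then $Z_2\neq\emptyset$, since otherwise $Q_u(1)<0$. Let $\cB$ be the set of $j$ for which $u(p_j+\e x)$ has a finite limit $U_j$. For $j\in\cB$, let $a_j<m_j$ be the value of $A$ for $U_j$. For $j\notin\cB$, put $a_j=m_j$.

Fix $\delta\in(0,1)$ so that the discs $B_{2\delta}(p)$, $p\in Z$, are embedded and disjoint. Put $D_j=B_\delta(p_j)$ and $D_0=\Omega\setminus\bigcup_jD_j$. In $D_j$ we write $r=|x-p_j|$, denote by $\bar u_j(r)$ the circular mean of $u$, and set
\[
a_j(r)=-\frac r2\bar u_j'(r)=m_j+\frac1{4\pi}\int_{B_r(p_j)}h .
\]

\begin{prop}\label{necessary}
One of the following holds:

(a) $N_1=N_2$ and $\cB=\emptyset$;

(b) $N_1<N_2$, $\tau_0\ge\tau_*$, $\cB=\{j:m_j>a\}$, $a_j=\min\{m_j,a\}$ for all $j$, and $c=-(2a+o(1))L$.
\end{prop}

\begin{proof}
Let $d(x)=\operatorname{dist}(x,Z_2)$. By Proposition \ref{alt} there is $R_0$ such that $f'(u)\ge e^u/C$ on $\{d\ge R_0\e\}$. The test function $\min\{1,\ln_+(d/R_0\e)/\ln(R/R_0)\}$ gives
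\begin{equation}\label{cap}
\e^{-2}\int_{\{d\ge R\e\}}e^u\,dx\le\frac C{\ln(R/R_0)} .
\end{equation}
We recall the small mass estimate of Brezis and Merle \cite{BM}: if $-\Delta W\le C_0e^W$ in $B_1$ and $\int_{B_1}e^W$ is small in terms of $C_0$, then $W\le C$ in $B_{1/2}$. Away from $Z_2$ we have $-\Delta u\le C\e^{-2}e^u$. Applying the estimate on discs of radius comparable to $d(x)$, we obtain
\begin{equation}\label{hbd}
|h|\le C(d+\e)^{-2}.
\end{equation}
With \eqref{green} this gives $|\nabla(u-u_0)|\le C/(d+\e)$, and therefore
\begin{equation}\label{osc}
u=\bar u_j(r)+O(1)\ \text{ in }D_j,\qquad u=u_0+c+O(1)\ \text{ in }D_0 .
\end{equation}
By \eqref{cap} and Proposition \ref{alt},
\begin{equation}\label{slope}
\begin{aligned}
&a_j(r)\to a_j\ \text{ uniformly on $[R\e,\delta]$ as $\e\to0$ and then $R\to\infty$},\\
&a_j(r)\to m_j\ \text{ uniformly on $(0,\delta]$ if $j\notin\cB$}.
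\end{aligned}
\end{equation}
Since $\int_{D_0}h\to0$, \eqref{green} yields $\sum_ja_j=N_1$. If $\cB=\emptyset$, we are in case (a). Otherwise $N_1<N_2$.

By \eqref{osc} and \eqref{slope},
\[
c=\bar u_j(\e)-(2a_j+o(1))L .
\]
Here $\bar u_j(\e)$ is bounded if $j\in\cB$ and tends to $-\infty$ otherwise. So the $a_j$ with $j\in\cB$ have a common value $a'$, and $m_j\le a'$ for $j\notin\cB$. Thus $a_j=\min\{m_j,a'\}$ for all $j$, and $a'=a$ by \eqref{defa}. The points of multiplicity $M$ belong to $\cB$. By Lemmas \ref{radial} and \ref{alpha}, $(M,\tau_0)$ is supercritical and $a\ge\alpha(M,\tau_0)>1$. This means that $\tau_0\ge\tau_*$.
\end{proof}

In case (b) the profiles $U_j$ are determined by $m_j$, $a$ and $\tau_0$. We write $\varphi_j$ and $b_j$ for the corresponding $\varphi$ and $b$. We call $j\in\cB$ \emph{degenerate} if $\varphi_j$ is bounded. Since $\partial_m\alpha>0$, this happens exactly when $\tau_0=\tau_*$ and $m_j=M$.

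Define $\rho_j$ by requiring that $u+2m_j\ln(r/\rho_j)\to0$ as $r\to0$, and put
\[
\lambda_j=\rho_j^2/\e^2,\qquad w_j(\xi)=u(p_j+\rho_j\xi),\qquad|\xi|<\delta/\rho_j .
\]
Then $\lambda_j$ has a finite limit $\lambda_j^0$, which is positive exactly when $j\in\cB$. We also put
\[
\cK[g](\xi)=\frac1{2\pi}\int_{|\eta|<\delta/\rho_j}\ln\frac{|\xi-\eta|}{|\eta|}\,g(\eta)\,d\eta .
\]
If $|g|\le(1+|\eta|)^{-2-\sigma}$, then $|\cK[g]|\le C\ln(2+|\xi|)$.

\begin{lemma}\label{est}
(i) $w_j-V_{\lambda_j^0}\to0$ locally uniformly. For each $\eta>0$,
\[
w_j\le C_\eta-(2a_j-\eta)\ln|\xi|\quad\text{for }1\le|\xi|<\delta/\rho_j .
\]
If $j\notin\cB$, then $c=(2m_j+o(1))\ln\rho_j$.

(ii) Let $0<\nu\le1$, and let $D_*$ be the union of $D_0$ and some discs $D_j$ with $j\notin\cB$ and $\nu m_j<1$. Then $\|e^{-|u|}\|_{L^q(D_*)}\le Ce^{\nu c}$ for some $q>1$.

(iii) $w_j=V_0-\lambda_j\cK[f(w_j)]+O(\rho_j|\xi|)$ for $|\xi|<\delta/\rho_j$.

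Parts (i) and (ii) also hold, uniformly, for convex combinations of two sequences with the same $(\e,\tau)$.
\end{lemma}

\begin{proof}
The convergence in (i) follows from Proposition \ref{alt} if $j\in\cB$. Otherwise it follows from \eqref{grad0} and $\rho_j/\e\to0$. The rest of (i) follows from \eqref{osc} and \eqref{slope}. These also give $u\le c+C-(2m_j+o(1))\ln r$ in $D_j$ for $j\notin\cB$, and then (ii) follows from $e^{-|u|}\le e^{\nu u}$. All the facts used are preserved by convex combinations, with $c$ and $\ln\rho_j$ interpolated linearly.

For (iii), consider $u+2m_j\ln(r/\rho_j)+\frac1{2\pi}\int_{D_j}\ln\frac{|x-y|}{|p_j-y|}h(y)dy$. This function vanishes at $p_j$, and its gradient is bounded in $D_j$ by \eqref{green} and \eqref{hbd}.
\end{proof}

In case (b) we have $a>1$, and we may take $\nu>1/a$ in (ii). This gives
\begin{equation}\label{rest}
\|\e^{-2}e^{-|u|}\|_{L^q(D_*)}\le C\e^\sigma,\qquad D_*=D_0\cup\bigcup_{m_j<a}D_j .
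\end{equation}

We shall also use an elementary estimate. If $0<\rho<\delta$, $g$ is supported in $D_j$, and $|g|\le K\rho^{-2}(1+r/\rho)^{-2-\sigma}$, then
\begin{equation}\label{pot}
\|G*g\|_\infty\le C\Big(K+|\ln\rho|\,\Big|\int_\Omega g\Big|\Big).
\end{equation}
Indeed, rescaling by $\rho$ shows that $G(x,\cdot)+\frac1{2\pi}\ln(\operatorname{dist}(x,p_j)+\rho)$ has integral $O(K)$ against $g$.

\section{Proof of Theorem \ref{count}: the case $N_1=N_2$}\label{s:eq}

\begin{prop}\label{equal}
Let $N_1=N_2$ and fix $\tau>0$. For small $\e$, every stable solution of \eqref{main} is topological.
\end{prop}

\begin{proof}
If not, by symmetry there is a sequence with $c\to-\infty$. Then $\cB=\emptyset$ and all $\lambda_j$ tend to $0$. Put $\mu_j=\int_{D_j}h$. We have $\sum_{j\ge0}\mu_j=0$ and $\mu_0>0$.

\emph{Step 1. We show that $M=1/\theta$.} For $j\ge1$, $\mu_j/\lambda_j=\int f(w_j)d\xi$. By Lemma \ref{est}(i), this tends to $+\infty$ if $m_j\le1$ (Fatou's lemma) and to $I_{m_j}$ if $m_j>1$. Hence $M>1$. Put
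\[
J=\{j:m_j=M\},\quad\rho=\max_J\rho_j,\quad\lambda=\rho^2/\e^2,\quad D_*=\Omega\setminus\bigcup_JD_j .
\]
Lemma \ref{est}(ii), with $\nu$ slightly larger than $1/M$, gives
\begin{equation}\label{rest2}
\|\e^{-2}e^{-|u|}\|_{L^q(D_*)}\le C\lambda\rho^\sigma .
\end{equation}
Therefore $I_M\sum_J\lambda_j=o(\lambda)$. So $I_M=0$, and $M=1/\theta$ by \eqref{Im}.

\emph{Step 2. We show that $\lambda\le C\rho^\sigma$.} Now $V_0=-2Mt$ with $t=\ln|\xi|$. Define bounded radial functions $\Phi$ and $\Psi$ by
\[
\dot\Phi=\frac{e^{2t}H(V_0)}{2M},\quad\Phi|_{\xi=0}=0,\qquad\Psi=\frac{2\Phi-\dot\Phi}{2M},
\]
and let $\kappa=\int_{\R^2}|\nabla\Phi|^2>0$. For any function $g$ we have $e^{2t}g'(V_0)=\frac1{2M}(2-\partial_t)(e^{2t}g(V_0))$. With \eqref{H}, this gives
\[
-\Delta\Phi=f(V_0),\quad-\Delta\Psi=f'(V_0),\quad\int_{\R^2}f'(V_0)=\int_{\R^2}f''(V_0)=0 .
\]
Integration by parts in $t$ yields
\[
\int_{\R^2}f''(V_0)\Phi=\frac{2\pi}{4M^2}\int_\R(4\dot\Phi^2-\ddot\Phi^2),\qquad\int_{\R^2}|\nabla\Psi|^2=\frac{2\pi}{4M^2}\int_\R(4\dot\Phi^2+\ddot\Phi^2),
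\]
and hence
\begin{equation}\label{ids}
\int_{\R^2}f'(V_0)\Phi=\frac\kappa M,\qquad\int_{\R^2}f''(V_0)\Phi+\int_{\R^2}|\nabla\Psi|^2=\frac{2\kappa}{M^2}.
\end{equation}

Let $j\in J$. The functions $-\cK[f(w_j)]$ are $O(\ln(2+|\xi|))$ and converge pointwise to $\Phi$. Also $\int_{|\xi|<\delta/\rho_j}f(V_0)=O(\rho_j^\sigma)$, because $I_M=0$. We apply the mean value theorem to $f(w_j)-f(V_0)$ and use Lemma \ref{est}(i), (iii) and dominated convergence. This gives
\[
\mu_j=\Big(\frac\kappa M+o(1)\Big)\lambda_j^2+O(\lambda_j\rho_j^\sigma).
\]
Summing over $J$ and using \eqref{rest2}, we obtain $\lambda\le C\rho^\sigma$. In particular $|\mu_j|\le C\lambda\rho^\sigma$.

\emph{Step 3. Second order expansions.} Let $v=G*h=u-u_0-c$. By Step 2, \eqref{pot} and \eqref{rest2}, we have $\|v\|_\infty\le C\lambda$. Consequently each $\lambda_j$, $j\in J$, is comparable to $\e^{-2}e^{c/M}$. The function $\lambda_j^{-1}v(p_j+\rho_j\xi)$ is bounded and has Laplacian $-f(w_j)$. By Liouville's theorem it converges locally uniformly to $\Phi$ plus a constant.

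Put $\Lambda=\sum_J\lambda_j^2$ and $F(c)=\int_\Omega f(u_0+c)\,dx$. We expand $f(u)$ and $f'(u)$ about $u_0+c$. The terms containing $v$ contribute $o(\Lambda)$ on $D_*$, by \eqref{rest2}. The additive constants drop out, because $f'(V_0)$ and $f''(V_0)$ have integral zero. Thus
\begin{align}
0=\int_\Omega h&=\e^{-2}F(c)+\Big(\frac\kappa M+o(1)\Big)\Lambda,\label{e1}\\
\e^{-2}\int_\Omega f'(u)&=\e^{-2}F'(c)+\Big(\int_{\R^2}f''(V_0)\Phi+o(1)\Big)\Lambda.\label{e2}
\end{align}
For $\zeta\in C_c^\infty(\R^2)$, the test function $\phi=1+\sum_J\lambda_j\zeta((x-p_j)/\rho_j)$ gives
\[
0\le Q_u(\phi)=-\e^{-2}\int_\Omega f'(u)+\Big(\int_{\R^2}\big(|\nabla\zeta|^2-2\nabla\Psi\cdot\nabla\zeta\big)+o(1)\Big)\Lambda .
\]
We let $\nabla\zeta$ approximate $\nabla\Psi$ in $L^2$. Then \eqref{ids} and \eqref{e2} give $\e^{-2}F'(c)\le-(2\kappa/M^2+o(1))\Lambda$. Together with \eqref{e1}, this shows that along the sequence
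\begin{equation}\label{Fc}
F(c)\,e^{-2c/M}\to-\infty,\qquad\liminf\frac{F'(c)}{F(c)}\ge\frac2M .
\end{equation}

\emph{Step 4. We show that \eqref{Fc} is impossible.} The function $F$ does not depend on $\e$. Fix $\beta\in(\max\{1,2/M\},2)$. We claim that, as $c\to-\infty$,
\begin{equation}\label{Fexp}
F(c)=K_0|c|e^c+\sum_{\nu\in\Gamma}K_\nu e^{\nu c}+O(e^{\beta c}),\qquad K_0\ge0,
\end{equation}
where $\Gamma\subset(0,2)$ is finite, and that the expansion can be differentiated once.

Since $u_0$ is harmonic off $Z$, near $p_j$ there is a holomorphic coordinate $z$ with $u_0=-2m_j\ln|z|$. If $x-p_j=\sum_nc_nz^n$, the set $\{|z|<R\}$ has area $\pi\sum_nn|c_n|^2R^{2n}$. So for $y\ge y_0$, with $y_0$ large, the distribution of $u_0$ has density
\[
\sum_{\nu<2}\omega_\nu e^{-\nu y}+O(e^{-2y}),\qquad\omega_\nu\ge0,
\]
where $\nu$ runs over numbers of the form $n/m_j$.

On all of $\R$, both $f$ and $f'$ equal $\tau^{-3}e^y+O(e^{\beta y})$. Hence the set $\{u_0<y_0\}$ and the remainder of the density contribute $Ke^c+O(e^{\beta c})$ to both $F$ and $F'$. Each of the other terms contributes
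\[
\omega_\nu e^{\nu c}\int_{y_0+c}^\infty f(y)e^{-\nu y}dy .
\]
This equals $Ke^{\nu c}+K'e^c+O(e^{2c})$ if $\nu\ne1$, and $\omega_1\tau^{-3}|c|e^c+K'e^c+O(e^{2c})$ if $\nu=1$. These expansions can be differentiated, and the claim follows.

By the first part of \eqref{Fc}, the expansion \eqref{Fexp} has a leading term which is negative and much larger than $e^{2c/M}$ in size. Since $K_0\ge0$, this term is $K_\nu e^{\nu c}$ with $\nu<2/M$. Then $F'/F\to\nu$, which contradicts the second part of \eqref{Fc}.
\end{proof}

\section{Uniqueness of stable solutions of each type}\label{s:un}

Let $u^0$ and $u^1$ be two sequences with the same $(\e,\tau)$. We put
\[
u^t=(1-t)u^0+tu^1,\qquad\cV^t=\e^{-2}f'(u^t),\qquad\cV=\int_0^1\cV^tdt,
\]
and consider solutions of
\begin{equation}\label{z}
\Delta z+\cV z=0\ \text{ on }\Omega,\qquad\|z\|_\infty=1 .
\end{equation}
If $u^0\ne u^1$, their normalized difference is such a solution. If $u^0=u^1$ is not strictly stable, its first eigenfunction is one.

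\begin{prop}\label{top}
For small $\e$, locally uniformly in $\tau$, there is at most one topological stable solution, and it is strictly stable.
\end{prop}

\begin{proof}
Otherwise \eqref{z} has a solution for two topological sequences. By Proposition \ref{alt}, $\cV<0$ on $\{\operatorname{dist}(x,Z)\ge R\e\}$ for some $R$. So $|z|$ attains its maximum within distance $R\e$ of some $p\in Z$. Then $z(p+\e x)$ converges to a nonzero bounded solution of the linearized equation in Lemma \ref{class}(a), which is impossible.
\end{proof}

Now let $N_1<N_2$ and let both sequences be nontopological. By Proposition \ref{necessary} and its symmetric counterpart, their mean values tend to $-\infty$, and they have the same set $\cB$ and the same profiles $U_j$.

\begin{lemma}\label{kernel}
Let $z$ solve \eqref{z}. Then $z(p_j+\e x)\to k_j\varphi_j$ locally uniformly for $j\in\cB$, where $k_j=0$ unless $j$ is degenerate. The $k_j$ are not all zero.
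\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{class}(b). Let $\Omega'=\Omega\setminus\bigcup_{\cB}B_{R\e}(p_j)$. We shall find $\eta\in(0,\frac12)$, a fixed $R>1$ and, for small $\e$, a function $g$ with
\begin{equation}\label{g}
\int_\Omega g=0,\qquad\|G*g\|_\infty\le\eta,\qquad g\ge\cV+\eta|\cV|\ \text{ in }\Omega'.
\end{equation}
Then $W=1+G*g$ lies between $\frac12$ and $\frac32$, and $\Delta W+\cV W\le0$ in $\Omega'$. The maximum principle for $z/W$ gives $1=\|z\|_\infty\le3\sup_{\Omega\setminus\Omega'}|z|$. So the $k_j$ cannot all vanish.

By averaging in $t$, it suffices to achieve \eqref{g} for each $\cV^t$, with $\eta$ and $R$ independent of $t$. We apply Lemma \ref{est} to $u^t$ and take $g$ to be the sum of the following functions of mean zero.

Let $m_j=a$. The pair $(a,\tau_0)$ is supercritical by Lemma \ref{alpha}. Hence
\[
\lambda_j^{-1}\int_{D_j}\cV^t\to\int_{\R^2}f'(V_0)=\frac{I_a}a<0,\qquad\int_{D_j}|\cV^t|\le C\lambda_j .
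\]
Fix $\eta$ so small that $\int_{D_j}(\cV^t+\eta|\cV^t|)<0$ for small $\e$. Let $g_j$ be $(\cV^t+\eta|\cV^t|)1_{D_j}$ plus a positive multiple of $1_{B_{\rho_j}(p_j)}$. By \eqref{pot}, $\|G*g_j\|_\infty\le C\lambda_j\to0$.

Let $j\in\cB$. Let $g_j$ be $2|\cV^t|1_{D_j\cap\Omega'}$ minus a multiple of $1_{B_\e(p_j)}$. Since $|\cV^t|\le C\e^{-2}(1+r/\e)^{-2-2\sigma}$ in $D_j$, \eqref{pot} gives $\|G*g_j\|_\infty\le CR^{-\sigma}$.

Finally, let $g_*$ be $2|\cV^t|1_{D_*}$ minus a multiple of $1_{B_\e(p_j)}$ for one $j\in\cB$. By \eqref{rest}, $\|G*g_*\|_\infty\le C\e^\sigma L$.

The sum satisfies \eqref{g} when $R$ is large and $\e$ is small.
\end{proof}

\begin{prop}\label{uniq}
Let $N_1<N_2$. For small $\e$, locally uniformly in $\tau$, there is at most one nontopological stable solution $u$. If it is not strictly stable and $z>0$ is its first eigenfunction, then
\begin{equation}\label{two2}
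\int_\Omega f''(u)z^3dx>0,\qquad\int_\Omega\partial_\tau f(u)\,z\,dx<0 .
\end{equation}
For fixed $\tau>\tau_*$ and small $\e$, $u$ is strictly stable.
\end{prop}

\begin{proof}
Suppose that $u^0\neq u^1$ along a sequence, and let $z=(u^1-u^0)/\|u^1-u^0\|_\infty$. After exchanging $u^0$ and $u^1$ if necessary, Lemma \ref{kernel} gives $k_j>0$ for some degenerate $j$. Testing \eqref{z} with $z_+$, we find
\[
Q_{u^1}(z_+)=\int_\Omega(\cV-\cV^1)z_+^2=-\|u^1-u^0\|_\infty\int_0^1t\int_\Omega\e^{-2}f''(u^t)z_+^3\,dx\,dt .
\]
By Lemma \ref{est}(i) and \eqref{rest}, the double integral tends to
\[
\frac12\sum_{j\in\cB}(k_j)_+^3\int_{\R^2}f''(U_j)\varphi_j^3,
\]
which is positive by \eqref{two}. This contradicts the stability of $u^1$.

The same passage to the limit with $u^0=u^1$ derives \eqref{two2} from \eqref{two}. If $\tau_0>\tau_*$, no index is degenerate, and Lemma \ref{kernel} shows that \eqref{z} has no solution.
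\end{proof}

\section{Proof of Theorems \ref{count} and \ref{fold}: existence and the threshold}\label{s:ex}

Assume that $\tau_*<\infty$ and $\tau\to\tau_0\ge\tau_*$. Put
\[
a_j=\min\{m_j,a\},\qquad\cB=\{j:m_j>a\},\qquad\cA=\{j:m_j\ge a\}.
\]
By Lemma \ref{alpha}, for $j\in\cA$ the pair $(m_j,\tau_0)$ is supercritical and $\alpha(m_j,\tau_0)\le a$. So $U_j$ and $b_j$ are defined for $j\in\cB$. Let
\[
R_j=u_0^+(p_j)+4\pi a_j\gamma(p_j,p_j)+4\pi\sum_{k\ne j}a_kG(p_j,p_k).
\]
For $j\in\cB$ put $\ell_j=b_j-R_j$, and let $\bar\ell$ be the average of these numbers. Taking $\tau_0=\tau_*$, we define
\begin{equation}\label{defD}
\cD=\min_{m_j=M}\ell_j-\bar\ell\quad\text{if }\cA=\cB,\qquad\cD=+\infty\quad\text{otherwise}.
\end{equation}

\begin{prop}\label{exist}
If $\limsup2L(\alpha(M,\tau)-a)<\cD$, and in particular if $\tau_0>\tau_*$, then \eqref{main} has a nontopological stable solution for small $\e$.
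\end{prop}

\begin{proof}
We construct a supersolution and apply Lemma \ref{subsuper}.

\emph{Step 1.} By hypothesis we can choose $K\in\R$ with two properties. If $\cA=\cB$, then $K>\bar\ell$. If $\tau_0=\tau_*$, then $\limsup2L(\alpha(M,\tau)-a)<\ell_j-K$ whenever $m_j=M$.

For $j\in\cA$, consider on the set $\Sigma$ belonging to $(m_j,\tau)$ the function
\[
s\mapsto b(s)-R_j-K-2L(A(s)-a).
\]
It tends to $-\infty$ as $s\to-\infty$, and for small $\e$ it is positive at $s_0$. So it has a zero $s_j$. Write $A_j=A(s_j)$.

Let $j\in\cB$. Since $b$ is bounded above on $\Sigma$, we have $A_j\le a+O(1/L)$, so $s_j$ stays bounded. Hence $A_j\to a$, $b(s_j)\to b_j$ and $2L(A_j-a)\to\ell_j-K$.

Let $m_j=a$. Then $s_j\to-\infty$, because $A-a$ is negative and bounded away from zero on compact sets. Hence $A_j\to a$ and $2L(A_j-a)\to-\infty$.

Altogether $\limsup L\sum_{\cA}(A_j-a)<0$. Put $\beta_j=A_j+\eta/L$ for $j\in\cA$, and $\beta_j=m_j$ otherwise. For a small fixed $\eta>0$ we have
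\begin{equation}\label{slack}
N_1-\sum_j\beta_j\ge\eta/L .
\end{equation}

\emph{Step 2.} Define
\[
W_0=u_0^++4\pi\sum_j\beta_jG(\cdot,p_j)-2aL+K-\eta,\qquad\Omega'=\Omega\setminus\bigcup_{\cA}B_{\e^{2/3}}(p_j).
\]
Let $g=C_1\e^{-2}e^{-|W_0|}1_{\Omega'}$, where $C_1$ is such that $|f(y')|\le C_1e^{-|y|}$ for $|y-y'|\le1$. In $D_j$, $j\in\cA$, we have $g\le C\e^{2a-2}r^{-2\beta_j}1_{\{r\ge\e^{2/3}\}}$. On $D_*$ we use $e^{-|W_0|}\le e^{\nu W_0}$, as for \eqref{rest}. Since $a>1$, this gives $\|g\|_{L^q}\le C\e^\sigma$ for some $q>1$.

Hence $W=W_0+G*g=W_0+o(1)$. Away from $Z$,
\[
\Delta W+\e^{-2}f(W)\le-\frac{4\pi}{|\Omega|}\Big(N_1-\sum_j\beta_j\Big)+C\e^\sigma<0\quad\text{in }\Omega',
\]
by \eqref{slack}. At the vortex points in $\Omega'$, $W$ has the singularities prescribed by \eqref{main}.

\emph{Step 3.} For $j\in\cA$, the function $W_j=U(\ln(r/\e);s_j)$ solves \eqref{main} in $D_j$. Since $U(\cdot;s_j)\le U(\cdot;s_0)$, the remainder in its expansion is uniformly small:
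\[
W_j=-2A_j\ln(r/\e)+b(s_j)+o(1)\quad\text{for }r\ge\e^{2/3}.
\]
By the choice of $s_j$, on the circle $r=\e^t$ with $\frac13\le t\le\frac23$ we have
\[
W-W_j=\eta(2t-1)+o(1).
\]
So $W_j<W$ at $r=\e^{2/3}$, and $W<W_j$ at $r=\e^{1/3}$. Let $\bar u$ equal $W_j$ for $r\le\e^{2/3}$, $\min\{W_j,W\}$ for $\e^{2/3}\le r\le\e^{1/3}$, and $W$ elsewhere. Then $\bar u$ is a supersolution which is not a solution, $\bar u-u_0$ is bounded, and the mean of $\bar u$ tends to $-\infty$. Lemma \ref{subsuper}(iii) gives a stable solution below $\bar u$.
\end{proof}

\begin{prop}\label{upper}
Along any nontopological sequence with $\tau\to\tau_*$, we have $\limsup2L(\alpha(M,\tau)-a)\le\cD$.
\end{prop}

\begin{proof}
We may assume that $\cA=\cB$. Put $\hat a_j=a_j(\delta)$. By \eqref{green} and \eqref{rest},
\[
\sum_{\cB}(\hat a_j-a)=O(\e^\sigma).
\]
For $j\in\cB$, Lemma \ref{est}(i) gives $|a_j(r)-\hat a_j|\le C(r/\e)^{-\sigma}$. Integrating from $R\e$ to $\delta$ and letting $R\to\infty$, we get
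\[
\bar u_j(\delta)=b_j-2\hat a_j\ln(\delta/\e)+o(1).
\]
On the other hand, $u-c$ converges locally uniformly off $Z$ to $u_0^++4\pi\sum_ka_kG(\cdot,p_k)$, which is harmonic there. So $\bar u_j(\delta)=c+R_j-2a\ln\delta+o(1)$. Thus $2L\hat a_j=\ell_j-c+o(1)$, and therefore
\begin{equation}\label{match}
2L(\hat a_j-a)\to\ell_j-\bar\ell .
\end{equation}

We now compare $w_j$ with the radial solution $V_{\lambda_j}$ for the current values of $\lambda_j$ and $\tau$. Since $V_{\lambda_j}=V_0-\lambda_j\cK[f(V_{\lambda_j})]$ for $|\xi|<\delta/\rho_j$, Lemma \ref{est} shows that $v=w_j-V_{\lambda_j}$ satisfies
\[
v=-\lambda_j\cK[qv]+O(\e^\sigma|\xi|^\sigma),\qquad|q|\le C(1+|\xi|)^{-2-2\sigma},
\]
where $q\to f'(V_{\lambda_j^0})$ pointwise. Let $\|v\|=\sup|v|(1+|\xi|)^{-\sigma}$, and suppose that $\|v\|/\e^\sigma\to\infty$. Then
\[
|v|/\|v\|\le C\ln(2+|\xi|)+o(1)|\xi|^\sigma,
\]
so the weighted supremum is attained in a fixed ball. Hence $v/\|v\|$ converges locally uniformly to a nonzero solution of the linearized equation which has logarithmic growth and vanishes at the origin. This contradicts Lemma \ref{class}(b).

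So $\|v\|\le C\e^\sigma$. Integrating $f(w_j)-f(V_{\lambda_j})$ and using Lemma \ref{alpha}, we obtain
\[
\hat a_j=A(m_j\ln\lambda_j)+O(\e^\sigma)\ge\alpha(m_j,\tau)-C\e^\sigma .
\]
The proposition follows from \eqref{match}, applied to the indices with $m_j=M$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{count}.}
Let $g\ge0$ be supported in $B_\delta(0)$, smooth off $0$, and equal to $-2\ln(|x|/\delta)$ near $0$. Put
\[
\bar u=1+\sum_jm_{j,2}\,g(x-p_{j,2}),\qquad\underline u=-1-\sum_jm_{j,1}\,g(x-p_{j,1}).
\]
Apart from its Dirac masses, $\Delta\bar u$ is bounded and is supported in a set where $1\le\bar u\le C$. So $\bar u$ is a supersolution for small $\e$, locally uniformly in $\tau$. In the same way $\underline u$ is a subsolution. Lemma \ref{subsuper}(i) gives a stable solution between them, and it is topological by Proposition \ref{alt}. Its uniqueness and strict stability are Proposition \ref{top}.

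Part (i) is Proposition \ref{equal} if $N_1=N_2$. If $N_1<N_2$, it follows from Proposition \ref{necessary} and its symmetric counterpart. Parts (ii) and (iii) follow from Propositions \ref{uniq} and \ref{exist}. The limit of $u_\e/\ln\e$ is given by Proposition \ref{necessary} and \eqref{osc}. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{fold}.}
As just shown, for small $\e$ there is exactly one topological stable solution for each $\tau\in[1/\bar\tau,\bar\tau]$. Let $\cT_\e$ be the set of $\tau$ in this interval for which there is a nontopological stable solution $u_\tau$.

For small $\e$, $u_\tau$ is unique by Proposition \ref{uniq}, and its mean lies in $[-3aL,-aL]$ by Proposition \ref{necessary}. For fixed $\e$, \eqref{green} then shows that the functions $u_\tau-u_0$ form a compact family in $C^1(\Omega)$. So $\cT_\e$ is closed and $u_\tau$ depends continuously on $\tau$. By Propositions \ref{necessary} and \ref{exist}, $\cT_\e\neq\emptyset$ and $\tau_\e\equiv\min\cT_\e\to\tau_*$.

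Let $\tau\in\cT_\e$, $\tau<\bar\tau$, and $u=u_\tau$. If $u$ is strictly stable, the implicit function theorem shows that $\tau$ is interior to $\cT_\e$. In particular, $u_{\tau_\e}$ is not strictly stable.

Suppose now that $u$ is not strictly stable, with first eigenfunction $z>0$ and $\|z\|_\infty=1$. We argue as at a turning point in \cite{CR}. By \eqref{two2} and the Fredholm alternative, there are a bounded function $\zeta$ and a constant $k>0$ with
\[
\Delta\zeta+\e^{-2}\big(f'(u)\zeta+\partial_\tau f(u)\big)=-k .
\]
For small $t>0$, $u+t\zeta$ is a strict supersolution for the parameter $\tau+t$. So $\tau+t\in\cT_\e$ by Lemma \ref{subsuper}(iii). Since $\cT_\e$ is closed, we conclude that $\cT_\e=[\tau_\e,\bar\tau]$.

Suppose that $u=u_\tau$ fails to be strictly stable for some $\tau\in(\tau_\e,\bar\tau]$. Let $v=u_{\tau-t}-u$, which tends to $0$ uniformly as $t\downarrow0$. Testing the equation for $v$ with $z$ gives
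\[
-t\int_\Omega\partial_\tau f(u)z+\frac12\int_\Omega f''(u)v^2z=o(t+\|v\|_\infty^2).
\]
By \eqref{two2}, $t=O(\|v\|_\infty^2)$. Hence $v/\|v\|_\infty\to\pm z$ along a subsequence. But then \eqref{two2} bounds the left side below by a positive multiple of $t+\|v\|_\infty^2$, a contradiction.

Finally, we claim that $2L(\alpha(M,\tau_\e)-a)\to\cD$. The upper bound is Proposition \ref{upper}. If the lower bound failed along a sequence, Proposition \ref{exist} would apply to $\tau_\e-L^{-2}$, against the minimality of $\tau_\e$. Since $\alpha(M,\tau_*)=a$ and $\partial_\tau\alpha<0$, the asymptotic formula follows. \hfill$\square$

\begin{remark}\label{signs}
Take $d_2=2$, $m_1=4$, $m_2=3$, and let $Z_1$ be a single point $q$ of multiplicity $4$. Then $a=2$ and $\cD=\frac12(b_1-b_2-R_1+R_2)$. This tends to $+\infty$ as $q\to p_1$ and to $-\infty$ as $q\to p_2$. So at $\tau=\tau_*$ the number of stable solutions depends on the position of $q$.
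\end{remark}

\section{Appendix}

We record the version of the method of sub- and supersolutions used above. A supersolution is a function in $L^2(\Omega)$ which satisfies \eqref{main} with $\le$ in the sense of distributions. Subsolutions are defined with $\ge$.

\begin{lemma}\label{subsuper}
(i) If $\underline u\le\bar u$ are a subsolution and a supersolution, neither of which is a solution, then there is a stable solution between them.

(ii) If $N_1<N_2$, then for every $K$ there is a subsolution $\underline u\le u_0-K$ which is not a solution.

(iii) If $N_1<N_2$ and $\bar u$ is a supersolution which is not a solution, with $\bar u-u_0$ bounded below, then there is a stable solution $u\le\bar u$.
\end{lemma}

\begin{proof}
Put $v=u-u_0$ and $k_0=4\pi(N_2-N_1)/|\Omega|$. Equation \eqref{main} becomes $-\Delta v=g(x,v)$, where $g=\e^{-2}f(u_0+v)+k_0$ is bounded and Lipschitz in $v$.

(i) For large $\Lambda$, the function $\Lambda v+g(x,v)$ is strictly increasing in $v$. So the map $v\mapsto(-\Delta+\Lambda)^{-1}(\Lambda v+g(x,v))$ preserves order. It sends the given pair to an ordered sub- and supersolution in $W^{2,2}(\Omega)$, which lie between the original ones and are still not solutions. A minimizer of the energy among the functions lying between these two is a solution \cite[Theorem I.2.4]{S}. By the strong maximum principle it lies strictly between them. It is therefore a local minimizer under smooth perturbations, and hence stable.

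(ii) Here $k_0>0$. Let $g_K=C_1\e^{-2}e^{-|u_0-K|}$, with $C_1$ as in the proof of Proposition \ref{exist}. Then $g_K\to0$ in $L^2$ as $K\to\infty$. For large $K$ we have $|G*g_K|\le1$, and $\underline u=u_0-K-G*g_K$ satisfies
\[
\Delta\underline u+\e^{-2}f(\underline u)\ge k_0-\frac1{|\Omega|}\int_\Omega g_K>0\quad\text{off }Z,
\]
with the prescribed singularities on $Z$. Since $\underline u\le u_0-K+1$, this proves (ii).

Part (iii) follows from (i) and (ii).
\end{proof}

\end{document}
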